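\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cg}{\mathcal{G}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\def\e{{\rm e}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\title{A short proof of exponential survival for\\ the contact process on Scale-Free Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the extinction time of the contact process, with any infection rate $\lambda>0$, on supercritical scale-free percolation in a box of volume $n$. Barnier, Hoscheit, Salvi and Vergu proved that this time is at least $\e^{cn}$ in the ultra-small-world regime and at least $\e^{cn(\log n)^{-A}}$ in the small-world regime. We give one short proof for both regimes, which also removes the logarithmic correction. Using Bessel's inequality, we show that the logarithm of the mean extinction time is nearly superadditive on any graph of small diameter. The exponential bound then follows from the survival time of a single star, with no embedded tree of stars and no comparison with oriented percolation.
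\end{abstract}

%---------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%---------------------------------------------------------------

\paragraph{The contact process.}
In the contact process on a graph $G$, introduced in \cite{Harris}, each infected vertex heals at rate $1$ and passes the infection to each neighbour at rate $\lambda>0$. If $G$ is finite, the process started with all vertices infected dies out at a finite time $\tau_G$, called the \emph{extinction time}. A basic question is whether $\tau_G$ is exponentially large in the size of $G$. When $\lambda$ exceeds the critical value $\lambda_c(\Z)$ of the line, this is so for connected graphs of bounded degree \cite{MMVY} and, up to a logarithmic correction in the exponent, for all connected graphs \cite{SV17}.

\paragraph{Scale-free random graphs.}
For small $\lambda$ the answer depends on the graph. A vertex of degree $S$ keeps the infection alive for a time exponential in $S$, and on graphs with power-law degrees this can lead to long survival at every infection rate \cite{BBCS,CD}. For the configuration model, exponential survival was proved in \cite{MMVY} by embedding linearly many stars, arranged along a tree of bounded degree, and coarse-graining the process on this tree. A recent instance of this strategy, with cliques in place of stars, is \cite{KSV}.

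\paragraph{Spatial random graphs.}
Trees of stars also give exponential survival on hyperbolic random graphs \cite{LMSV} and on a class of scale-free geometric graphs \cite{GG}. In both works the degrees have infinite variance, so that large stars are close to each other in the graph.

\paragraph{Scale-free percolation.}
Scale-Free Percolation (SFP) was defined on $\Z^d$ in \cite{DHH} and on $\R^d$ in \cite{DW}. We work with the second version. Its vertices form a Poisson process of intensity $1$ and carry independent weights with $\P(W_x\ge t)=t^{-(\tau-1)}$ for $t\ge1$. Given positions and weights, the edges $\{x,y\}$ are present independently, with probabilities
\begin{equation}\label{eq:pxy}
 p_{x,y}=1-\exp\left(-\rho\,\frac{W_xW_y}{\|x-y\|^{\alpha}}\right).
\end{equation}
The tail of the degree distribution has exponent $\gamma=\alpha(\tau-1)/d$. We write $\rho_c$ for the infimum of those $\rho>0$ for which a vertex added at the origin lies in an infinite component with positive probability, and $\cg_n$ for the subgraph induced by the box $[0,n^{1/d})^d$.

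The contact process on $\cg_n$ was analysed by Barnier, Hoscheit, Salvi and Vergu. Their main result \cite[Theorem 1.1]{BHSV} states that, for $\alpha>d$, $\rho>\rho_c$ and every $\lambda>0$, with probability tending to one,
\begin{equation}\label{eq:BHSV}
 \tau_{\cg_n}\ge
 \begin{cases}
  \e^{cn} & \text{if } \gamma\in(1,2),\\
  \e^{cn(\log n)^{-A}} & \text{if } \gamma>2,\ \alpha\in(d,2d) \text{ and } A>2\gamma/(2-\alpha/d).
 \end{cases}
\end{equation}
They leave open whether the logarithmic factor is needed.

\subsection{Our contribution}

We give a short proof of \eqref{eq:BHSV}, in the following stronger form.

\begin{thm}\label{thm:main}
Let $d\ge1$, $\alpha>d$ and $\tau>1$, and suppose that one of the following holds:
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
 \item\label{case1} $\gamma\in(1,2)$ and $\rho>0$;
 \item\label{case2} $\gamma\ge2$, $\alpha\in(d,2d)$ and $\rho>\rho_c$.
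\end{enumerate}
Then for every $\lambda>0$ there is $c>0$ such that
\[
 \lim_{n\to\infty}\P\left(\tau_{\cg_n}\ge\e^{cn}\right)=1 .
\]
\end{thm}

Thus the logarithmic correction can be dropped, and the boundary value $\gamma=2$ can be included. Beyond textbook facts, the proof quotes one result, and only in case \ref{case2}: a large box contains a component of linear size (Theorem \ref{thm:DW}). This is how the hypothesis $\rho>\rho_c$ enters, both here and in \cite{BHSV}. All the estimates on the contact process are proved below.

\subsection{Techniques and outline of the paper}

The proof in \cite{BHSV} builds a tree of stars joined by disjoint paths, with a different construction in each regime. It then extends the coarse-graining of \cite{MMVY} to such trees and invokes a survival theorem from that paper. We replace these steps by an inequality for
\[
 F(G)=\log\bE[\tau_G],
\]
where $\bE$ averages over the contact process only. If $G$ has at most $N$ vertices and diameter at most $D$, and $G_1,\dots,G_m$ are disjoint subgraphs, then $F(G)$ is at least $\min\{N,\sum_iF(G_i)\}$, up to an error of order $mD\log N$ (Proposition \ref{prop:glue}). The paths between the $G_i$ may overlap each other and the $G_i$ in any way. For this reason we need only two rough facts about SFP in a box of volume $n$:
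\begin{itemize}
 \item the heaviest vertex has degree at least a fixed power of $n$;
 \item heavy vertices are at distance less than any fixed power of $n$ from each other.
\end{itemize}
By the second fact, the errors made in merging boxes of larger and larger size are summable, per unit volume. By the first, a single star in each box of a large fixed size contributes more to $F$ than the sum of all these errors. Hence $F(\cg_n)$ is of order $n$.

Several ideas are borrowed. The route from a coupling estimate to the superadditivity of $F$ is that of Schapira and Valesin \cite[Propositions 2.7 and 2.9]{SV17}, with a precursor in \cite{CMMV}. Averaging $F$ over a random graph and iterating over scales is done in \cite{SV21}. Both \cite{SV17} and \cite{SV21} require $\lambda>\lambda_c(\Z)$. For arbitrary $\lambda$, Can and Schapira \cite[Section 6]{CS} obtain coupling by letting the process and its dual meet in a star that is large compared with the diameter. The new step here is the proof of the coupling estimate, Lemma \ref{lem:couple}, which works for every $\lambda>0$ and every finite connected graph. It rests on the fact that one of many independent time intervals must have little influence on a given event. A similar principle, for edges, is used in \cite{ABS} to prove uniqueness of the giant component. Finally, our distance bound uses the doubling argument of \cite{CGS}, started from large components of small boxes as in \cite[Section 3]{BHSV}. We measure these components by their total weight, which lets us treat both regimes together.

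\begin{rem}
The order of the exponent in Theorem \ref{thm:main} is optimal. Indeed, $F(G)\le|V|+2\lambda|E|$ for every finite graph $G=(V,E)$ \cite[Lemma 2.3]{SV17}, and the mean degree of SFP is finite \cite[Theorem 3.1]{DW}. By Markov's inequality, $\limsup_n\P(\tau_{\cg_n}\ge\e^{Cn})\to0$ as $C\to\infty$.
\end{rem}

The paper has two further sections.
\begin{itemize}
 \item Section \ref{sec:prelim} collects elementary properties of SFP and proves the estimates for the contact process on a deterministic graph.
 \item Section \ref{sec:proof} proves Theorem \ref{thm:main}. The two facts about SFP are established last, in Sections \ref{subsec:degree} and \ref{subsec:distance}.
\end{itemize}

%---------------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%---------------------------------------------------------------

\subsection{Properties of Scale-Free Percolation}\label{subsec:SFP}

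\textbf{Notation.} We set $a=\alpha/d>1$, so that $\tau-1=\gamma/a$. Constants may depend on $d,\alpha,\tau,\rho$ and $\lambda$. The volume $n$ is any positive real number. A \emph{cube} $Q$ is a translate of some $[0,\ell)^d$; its volume is $|Q|$, and $\cg[Q]$ is the subgraph induced by the vertices in $Q$. The weighted graphs in disjoint cubes of equal volume are independent and, up to translation, identically distributed.

An event depending on $n$ holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-k})$ for every $k$. We will use the following union bound without further comment. If a property of a cube holds w.o.p.\ as its volume grows, and $\sigma>0$ is fixed, then w.o.p.\ it holds simultaneously in any given $O(n)$ cubes of volume at least $n^\sigma$.

\begin{lem}\label{lem:cube}
Fix $0<b<a/\gamma$ and $b'>a$, and let $Q$ be a cube of volume $v$. W.o.p.\ as $v\to\infty$,
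\begin{enumerate}[label=(\alph*),ref=(\alph*)]
 \item\label{count} $Q$ contains between $v/2$ and $2v$ vertices;
 \item\label{heavy} some vertex of $Q$ has weight at least $v^b$;
 \item\label{full} every vertex of $Q$ of weight at least $v^{b'}$ is adjacent to all other vertices of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Item \ref{count} is the Chernoff bound for a Poisson variable. The number of vertices in \ref{heavy} is Poisson with mean $v^{1-b\gamma/a}$, a positive power of $v$. Given positions and weights satisfying \ref{count}, item \ref{full} concerns at most $4v^2$ edges, each of which is absent with probability at most $\exp(-\rho d^{-\alpha/2}v^{b'-a})$.
\end{proof}

In case \ref{case2} we also use the following result of Deprez and W\"uthrich, restated in terms of the volume of the box.

\begin{thm}[{\cite[Theorem 3.4]{DW}}]\label{thm:DW}
Let $\alpha\in(d,2d)$, $\gamma>1$ and $\rho>\rho_c$. For every $\alpha'\in(\alpha,2d)$ there is $\kappa>0$ such that, for all large $n$,
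\[
 \P\left(\cg_n\text{ has a connected component with at least }\kappa n\text{ vertices}\right)\ge1-\exp\big(-\kappa n^{2-\alpha'/d}\big).
\]
\end{thm}

\subsection{The contact process on graphs of small diameter}\label{subsec:CP}

Let $G=(V,E)$ be a finite graph. We write $\bP$ and $\bE$ for probability and expectation in the graphical construction on $G$, see \cite{Liggett}. Each vertex carries a Poisson process of recovery marks of rate $1$, and each oriented edge carries a Poisson process of arrows of rate $\lambda$, all independent. An \emph{infection path} moves forward in time, may follow arrows, and avoids recovery marks. For $A\subseteq V$, the contact process $\xi^A_t$ is the set of $y$ such that an infection path leads from $A\times\{0\}$ to $(y,t)$, and $\tau_G=\inf\{t:\xi^V_t=\emptyset\}$.

The process is increasing in $A$ and in the graph. Hence $F(G)=\log\bE[\tau_G]$ is increasing in $G$, and it is nonnegative because a single vertex has $F=0$. We also set $F=0$ for the empty graph. By monotonicity and the Markov property, $\bP(\tau_G>kt)\le\bP(\tau_G>t)^k$. Summing over $k\ge0$ gives the standard bound (cf.\ \cite[Lemma 4.5]{MMVY}), for nonempty $G$,
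\begin{equation}\label{eq:early}
 \bP(\tau_G\le t)\le t\,\e^{-F(G)},\qquad t>0 .
\end{equation}

We begin with the classical estimate for stars \cite{BBCS,CD}, which we prove by the usual device of an exponential test function.

\begin{lem}\label{lem:star}
There is $c_\star=c_\star(\lambda)>0$ such that, for all large $S$, every finite graph $G$ with a vertex of degree at least $S$ satisfies $F(G)\ge c_\star S$.
\end{lem}

\begin{proof}
We may assume that $G$ is a star with $S$ leaves. Put $\theta=(1+\lambda/2)^{-1}$ and $\eta=(1-\theta)/2$. For a configuration with $k$ infected leaves, let $g=\theta^k$ if the centre is infected and $g=2\theta^k$ otherwise. Let $\cl$ be the generator. If the centre is healthy, $\cl g=\lambda k\theta^k-\lambda k\theta^k=0$. If it is infected,
\[
 \cl g=\theta^k\big[1+\lambda k/2-2\lambda\eta(S-k)\big].
\]
The bracket never exceeds $1+\lambda S$. For $k\le\eta S$ it is at most $1-\lambda\eta S/2$, which is negative for large $S$. So $\cl g\le(1+\lambda S)\theta^{\eta S}$ everywhere, and Dynkin's formula gives
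\[
 1\le g(\emptyset)-g(V)\le(1+\lambda S)\,\theta^{\eta S}\,\bE[\tau_G].\qedhere
\]
\end{proof}

For the rest of this section, $N\ge\max\{24,1/\lambda,\e^{1+\lambda}\}$ and $D\ge1$ are integers, and $G$ is a connected graph with at most $N$ vertices and diameter at most $D$.

\begin{prop}\label{prop:glue}
If $G_1,\dots,G_m$ are nonempty vertex-disjoint subgraphs of $G$, then
\[
 F(G)\ge\min\Big\{N,\sum_{i=1}^mF(G_i)\Big\}-14\,mD\log N .
\]
\end{prop}

The reason is that the process soon either dies or forgets its initial state. To quantify this, let
\[
 \psi(t)=\max_{A\subseteq V}\bP\big(\xi^A_t\ne\emptyset,\ \xi^A_t\ne\xi^V_t\big).
\]

\begin{lem}\label{lem:couple}
We have $\psi(N^{13D})\le\e^{-N}$.
\end{lem}

\begin{proof}
Once $\xi^A$ is empty or equal to $\xi^V$, it stays so. Hence $\psi$ is nonincreasing. Moreover $\psi(s+t)\le\psi(s)\psi(t)$, by the Markov property at time $s$ and because $\xi^V_{s+t}$ is contained in the process restarted from $V$ at time $s$. Put $h=N^{-2}$, $K=N^{13D}$ and $t_0=(K-1)h$. It suffices to prove that, for all $A\subseteq V$ and $y\in V$,
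\begin{equation}\label{eq:onesite}
 \bP\big(\xi^A_{t_0}\ne\emptyset,\ y\in\xi^V_{t_0}\setminus\xi^A_{t_0}\big)\le N^{-2}.
\end{equation}
Indeed, summing over $y$ gives $\psi(t_0)\le1/N\le1/\e$, and $Nt_0\le N^{13D}$.

\emph{An interval with little influence.} Fix $A$ and $y$, and let $\ce=\{y\in\xi^A_{Kh}\}$. For $1\le j\le K$, let $\cf_j$ be generated by the marks and arrows in the time interval $((j-1)h,jh]$, and put $Z_j=\bP(\ce\,|\,\cf_j)-\bP(\ce)$. This is the projection of $\mathbf 1_\ce-\bP(\ce)$ on the space of centred $\cf_j$-measurable variables in $L^2$. These spaces are orthogonal, by independence, so Bessel's inequality gives $\sum_j\bE[Z_j^2]\le1/4$. Fix $j$ with $\bE[Z_j^2]\le1/(4K)$. By the Cauchy--Schwarz inequality, every event $O'\in\cf_j$ with $\bP(O')\ge N^{-5D}$ satisfies
\begin{equation}\label{eq:influence}
 \big|\bP(\ce\,|\,O')-\bP(\ce)\big|=\big|\bE[Z_j\,|\,O']\big|\le\big(4K\,\bP(O')\big)^{-1/2}\le\tfrac12N^{-4}.
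\end{equation}

\emph{Two ways to fill this interval.} Let $O$ be the event that the $j$-th interval contains no marks and no arrows. Their total rate is at most $(1+\lambda)N^2$, so $\bP(O)\ge\e^{-1-\lambda}\ge N^{-5D}$. For distinct $x,z\in V$, let $O_{x,z}$ be the event that the interval contains no recovery marks and that an infection path leads from $(x,(j-1)h)$ to $(z,jh)$. Take a shortest path from $x$ to $z$, of length $\ell\le\min\{D,N\}$. Cut the interval into $\ell$ equal parts, and ask for exactly one arrow along the $i$-th oriented edge of the path during the $i$-th part. This shows that
\[
 \bP(O_{x,z})\ge\e^{-Nh}\,\e^{-\lambda h}(\lambda h/\ell)^{\ell}\ge\e^{-1-\lambda}N^{-4\ell}\ge N^{-5D}.
\]

\emph{Comparison.} Let $I=\xi^A_{(j-1)h}$, and let $R$ be the set of $z$ such that an infection path leads from $(z,jh)$ to $(y,Kh)$. The pair $(I,R)$ is independent of $\cf_j$. On $O$, the event $\ce$ occurs exactly when $I\cap R\ne\emptyset$. On $O_{x,z}$, it occurs when $I\cap R\neq\emptyset$, and also when $x\in I$ and $z\in R$. Therefore, by \eqref{eq:influence},
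\[
 \bP(x\in I,\ z\in R,\ I\cap R=\emptyset)\le\bP(\ce\,|\,O_{x,z})-\bP(\ce\,|\,O)\le N^{-4}.
\]
Summing over $x\ne z$, we find
\[
 \bP\big(\xi^A_{Kh}\ne\emptyset,\ y\in\xi^V_{Kh}\setminus\xi^A_{Kh}\,\big|\,O\big)\le\bP(I\ne\emptyset,\ R\ne\emptyset,\ I\cap R=\emptyset)\le N^{-2}.
\]
Given $O$, nothing happens during the $j$-th interval and the other $K-1$ intervals keep their law. So the left-hand side equals the probability in \eqref{eq:onesite}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
Let $T=N^{13D}$ and $q=\e^{-N}+\bP(\tau_G\le2T)$. By Lemma \ref{lem:couple},
\[
 \bP\big(\xi^A_T\ne\emptyset,\ \xi^A_{2T}=\emptyset\big)\le q\qquad\text{for all }A\subseteq V .
\]
The Markov property at time $(k-1)T$ gives $\bP(kT<\tau_G\le(k+1)T)\le q$ for $k\ge1$, and the same bound is clear for $k=0$. Thus $\bP(\tau_G\le kT)\le kq$ for every integer $k\ge1$. Take $k=\lceil2\bE[\tau_G]\rceil\le3\bE[\tau_G]$. Then $\bP(\tau_G\le kT)\ge1/2$ by Markov's inequality, whence $\bE[\tau_G]\ge1/(6q)$.

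The processes restricted to $G_1,\dots,G_m$ are independent and contained in $\xi^V$. By \eqref{eq:early},
\[
 q\le\e^{-N}+\prod_{i=1}^m\big(2T\e^{-F(G_i)}\big)\le2(2T)^m\exp\Big(-\min\Big\{N,\sum_{i=1}^mF(G_i)\Big\}\Big).
\]
Since $12(2T)^m\le(24T)^m\le N^{14mD}$, the proposition follows.
\end{proof}

%---------------------------------------------------------------
\section{Proof of Theorem \ref{thm:main}: extinction time in both regimes}\label{sec:proof}
%---------------------------------------------------------------

\subsection{Strategy of the proof}

From now on the hypotheses of Theorem \ref{thm:main} are in force. It is enough to bound the mean extinction time given the graph.

\begin{prop}\label{prop:linear}
There is $c_0>0$ such that $\P(F(\cg_n)\ge c_0n)\to1$ as $n\to\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:early}, applied conditionally on $\cg_n$,
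\[
 \P\big(\tau_{\cg_n}\le\e^{c_0n/2}\big)\le\P\big(F(\cg_n)<c_0n\big)+\e^{-c_0n/2}\longrightarrow0.\qedhere
\]
\end{proof}

Set $\eps=1/(10\gamma)$. We deduce Proposition \ref{prop:linear} from the next two lemmas, whose proofs occupy Sections \ref{subsec:degree} and \ref{subsec:distance}.

\begin{lem}\label{lem:degree}
W.o.p., the heaviest vertex of $\cg_n$ has at least $n^{4\eps}$ neighbours in $\cg_n$.
\end{lem}

\begin{lem}\label{lem:distance}
Fix $\delta>0$. W.o.p., any two vertices of $\cg_n$ of weight at least $n^\delta$ are at graph distance at most $n^\delta$ in $\cg_n$.
\end{lem}

\subsection{Proof of Proposition \ref{prop:linear}}

For a cube $Q$, let $\hx_Q$ be its heaviest vertex. Let $H_Q$ be the subgraph induced by the vertices within graph distance $|Q|^\eps$ of $\hx_Q$ in $\cg[Q]$; it is empty if $Q$ contains no vertex. A nonempty $H_Q$ is connected and has diameter at most $2|Q|^\eps$. Put
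\[
 X(Q)=\min\{|Q|,F(H_Q)\}\in[0,|Q|].
\]
Below, $Q=[0,n^{1/d})^d$ and $\varphi(n)=\E[X(Q)]/n$.

\emph{Step 1: merging cubes.} Fix an integer $k\ge2$ and cut $Q$ into $m=k^d$ equal cubes $Q_1,\dots,Q_m$. We claim that w.o.p.
\begin{equation}\label{eq:merge}
 X(Q)\ge\sum_{i=1}^mX(Q_i)-n^{2\eps}.
\end{equation}
By Lemma \ref{lem:cube}\ref{heavy}, w.o.p.\ every $\hx_{Q_i}$ has weight at least $(n/m)^\eps\ge n^{\eps/2}$. One of these vertices is $\hx_Q$, so by Lemma \ref{lem:distance} they are w.o.p.\ all within distance $n^{\eps/2}$ of $\hx_Q$. For large $n$ we have $(n/m)^\eps+n^{\eps/2}\le n^\eps$, and then $H_{Q_1},\dots,H_{Q_m}$ are disjoint subgraphs of $H_Q$. By Lemma \ref{lem:cube}\ref{count}, Proposition \ref{prop:glue} applies w.o.p.\ to $H_Q$ with $N=\lceil2n\rceil$ and $D=\lceil2n^\eps\rceil$. This proves \eqref{eq:merge}, because $\sum_iX(Q_i)\le\min\{n,\sum_iF(H_{Q_i})\}$ and $14mD\log N\le n^{2\eps}$ for large $n$.

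\emph{Step 2: the mean is linear.} There is $n_0\ge5^{1/\eps}$ such that, for all $n\ge n_0$,
\[
 \varphi(n)\ge n^{3\eps-1}\qquad\text{and}\qquad\varphi(n)\ge\varphi(n/2^d)-2n^{2\eps-1}.
\]
The first bound holds because $X(Q)\ge c_\star n^{4\eps}$ w.o.p., by Lemmas \ref{lem:degree} and \ref{lem:star}. The second is the expectation of \eqref{eq:merge} with $k=2$, where the exceptional event costs at most $n$ times its probability. For $r\ge n_0$ and every integer $j\ge0$ we obtain, using $2^{d(2\eps-1)}\le2/3$,
\[
 \varphi(2^{dj}r)\ge r^{3\eps-1}-2\sum_{i\ge1}(2^{di}r)^{2\eps-1}\ge r^{3\eps-1}-4r^{2\eps-1}\ge\frac1r .
\]
Every $n\ge n_0$ has the form $2^{dj}r$ with $r\in[n_0,2^dn_0)$. Hence $\varphi(n)\ge c_1:=1/(2^dn_0)$ for all $n\ge n_0$.

\emph{Step 3: concentration.} Return to a general $m=k^d$ and let $n\ge mn_0$. The variables $X(Q_i)$ are independent and take values in $[0,n/m]$. Their sum has mean at least $c_1n$ and variance at most $n^2/m$, so it is below $c_1n/2$ with probability at most $4/(c_1^2m)$. Since $F(\cg_n)\ge X(Q)$, inequality \eqref{eq:merge} gives
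\[
 \limsup_{n\to\infty}\P\big(F(\cg_n)<c_1n/3\big)\le\frac4{c_1^2m}.
\]
The constant $c_1$ does not depend on $m$. Letting $m\to\infty$ proves the proposition with $c_0=c_1/3$.\qed

\subsection{Proof of Lemma \ref{lem:degree}}\label{subsec:degree}

Cut the box into $\lfloor n^{(1-5\eps)/d}\rfloor^d$ equal cubes. For large $n$ their volume $v$ lies in $[n^{5\eps},2n^{5\eps}]$. As $9\eps a<a/\gamma$, Lemma \ref{lem:cube}\ref{heavy} shows that w.o.p.\ the heaviest vertex of $\cg_n$ has weight at least $n^{9\eps a}\ge v^{3a/2}$. W.o.p., items \ref{count} and \ref{full} of that lemma, with $b'=3a/2$, hold in all the small cubes. The heaviest vertex then has at least $v/2-1\ge n^{4\eps}$ neighbours in its own cube.\qed

\subsection{Proof of Lemma \ref{lem:distance}}\label{subsec:distance}

Fix $b>a/2$ such that $b<a/\gamma$ in case \ref{case1}, and $b<1$ in case \ref{case2}. This is possible because $\gamma<2$ in the first case and $a<2$ in the second. Fix an integer $L>\max\{1,\,a/\delta,\,a/(2b-a)\}$, and set
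\[
 M=\big\lfloor n^{1/(dL^2)}\big\rfloor,\qquad J=L^2-L .
\]
For $0\le j\le J$, cut the box into $M^{dj}$ equal cubes, the \emph{cells} of level $j$. These partitions are nested, and their number does not depend on $n$. We call the cells of level $J$ \emph{fine}. For large $n$, their volume $v$ lies in $[n^{1/L},2n^{1/L}]$.

In each fine cell that contains a vertex, select the component of the induced graph with the largest total weight (almost surely there are no ties). For any cell $B$, let $U_B$ be the set of vertices in $B$ that belong to a selected component. W.o.p.,
\begin{equation}\label{eq:mass}
 \sum_{x\in U_B}W_x\ge|B|^b\qquad\text{for every cell }B .
\end{equation}
In case \ref{case1} this follows from Lemma \ref{lem:cube}\ref{heavy}, since the sum is at least the largest weight in $B$. In case \ref{case2}, all weights being at least $1$, Theorem \ref{thm:DW} shows that w.o.p.\ every fine cell has a selected component of total weight at least $\kappa v$. The sum is then at least $\kappa|B|\ge|B|^b$.

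Now condition on the positions, the weights, and the edges with both ends in the same fine cell. These data determine the sets $U_B$; suppose that they satisfy \eqref{eq:mass}. The remaining edges are still independent, with probabilities \eqref{eq:pxy}. Call two distinct cells $B,B'$ of level $j\ge1$ \emph{siblings} if they lie in the same cell of level $j-1$. That cell has Euclidean diameter $\sqrt d\,M|B|^{1/d}$. So the conditional probability that no edge joins $U_B$ to $U_{B'}$ is
\[
 \exp\Big(-\rho\sum_{x\in U_B}\sum_{y\in U_{B'}}\frac{W_xW_y}{\|x-y\|^\alpha}\Big)
 \le\exp\Big(-\frac{\rho\,|B|^{2b-a}}{d^{\alpha/2}M^{\alpha}}\Big)
 \le\exp\Big(-\rho\,d^{-\alpha/2}\,n^{(2b-a)/L-a/L^2}\Big).
\]
The exponent of $n$ is positive by the choice of $L$, and there are $O(n^2)$ pairs of cells. Thus w.o.p.\ $U_B$ and $U_{B'}$ are joined by an edge for all siblings $B,B'$.

By Lemma \ref{lem:cube}\ref{count}, w.o.p.\ each selected component has at most $2v$ vertices. On these events, any two vertices of $U_B$, for $B$ of level $j$, are joined by a path with at most $2^{J-j+1}v$ vertices. This is clear for $j=J$. To pass from level $j$ to level $j-1$, note that the two vertices lie either in the same cell of level $j$ or in two siblings. In the second case, join each of them to the corresponding end of an edge between the siblings. For $j=0$ we conclude that all vertices of selected components are within distance $2^{J+2}n^{1/L}$ of each other. This is at most $n^\delta$ for large $n$, since $1/L<\delta$.

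Finally, choose $b'\in(a,\delta L)$, so that $n^\delta\ge v^{b'}$ for large $n$. By Lemma \ref{lem:cube}\ref{full}, w.o.p.\ every vertex of weight at least $n^\delta$ is adjacent to all other vertices of its fine cell. That cell then has only one component, so the vertex belongs to a selected component.\qed

\end{document}
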